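# A short proof of the Bejenaru–Tataru theorem on 1-equivariant Schrödinger maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bejenaru and Tataru proved that, under the 1-equivariant Schrödinger map flow, the degree one harmonic map is stable in a space $X\subset\dot H^1$ and unstable in $\dot H^1$. We give a short proof of both statements. It uses only time-independent operators, and it controls the cubic terms by Hölder's inequality. It also shows that the modulation parameters converge, which sharpens the instability theorem.

## 1. Introduction

### 1.1. Results

Consider the Schrödinger map equation
$$u_t=u\times\Delta u,\qquad u:\mathbb R\times\mathbb R^2\to\mathbb S^2,\qquad E(u)=\tfrac12\int|\nabla u|^2dx,\tag{1.1}$$
for 1-equivariant maps $u=e^{\vartheta R}U(t,r)$, where $R=\mathbf k\times$ and $\mathbf k=(0,0,1)$. Put
$$h=\frac r{1+r^2},\qquad h_3=\frac{r^2-1}{r^2+1},\qquad U^0=(2h,0,h_3).$$
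The solitons are $Q=e^{\vartheta R}U^0$ and $Q_{\alpha,\lambda}=e^{\alpha R}Q(\lambda\,\cdot)$. They have energy $4\pi$.

Functions of $r$ are measured with $r\,dr$. Write $Df=|f_r|+|f|/r$, $\|f\|_{\dot H^1_e}=\|Df\|_2$ and $H^1_e=\dot H^1_e\cap L^2$. Let
$$L=h\,\partial_r h^{-1}=\partial_r+\frac{h_3}r,\qquad L^*=-(rh)^{-1}\partial_r\,rh,$$
$$H=L^*L=-\Delta+\frac1{r^2}-\frac8{(1+r^2)^2},\qquad \tilde H=LL^*=-\Delta+\frac4{r^2(1+r^2)}.$$
Let $P_k$ be the spectral projection onto $2^k\le\sqrt H<2^{k+1}$. The space $X$ of [BT] is the completion of $H^1_e$ in the norm
$$\|f\|_X=\Big(\sum_{k\ge0}4^k\|P_kf\|_2^2\Big)^{1/2}+\sum_{k<0}\frac{\|P_kf\|_2}{|k|}.$$
Thus $\|f\|_X\approx\|Lf\|_2+\|f\|_{X_0}$, where $\|f\|_{X_0}=\sum_{k\in\mathbb Z}\langle k\rangle^{-1}\|P_kf\|_2$.

**Theorem 1.** *There are $\gamma_0,C>0$ with the following property. If $\|U(0)-U^0\|_X\le\gamma\le\gamma_0$, then (1.1) has a unique global solution with $U-U^0\in C(\mathbb R;X)$, and:*

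(a) $\sup_t\|U(t)-U^0\|_X\le C\gamma$;

(b) $\|U(t)-U'(t)\|_X\le Ce^{C|t|}\|U(0)-U'(0)\|_X$ *for any two such solutions;*

(c) $\limsup_{t\to\pm\infty}\|u(t)-Q\|_{\dot H^1}^2\le C\,(E(u)-4\pi)$.

**Theorem 2.** *Let $0<\epsilon,\gamma\ll1$ and $|\alpha|+|\lambda-1|\approx\gamma$. There is a solution as in Theorem 1 with*
$$\|U(0)-U^0\|_X\lesssim\gamma,\qquad\|u(0)-Q_{\alpha,\lambda}\|_{\dot H^1}\lesssim\epsilon\gamma,\qquad\limsup_{t\to\pm\infty}\|u(t)-Q\|_{\dot H^1}\lesssim\epsilon\gamma .$$

### 1.2. Previous work and what is new

Theorem 1(a),(b) is due to Bejenaru and Tataru [BT, Theorem 1.3]. They also proved Theorem 2 with $\gamma/|\log\epsilon|$ in place of the last $\epsilon\gamma$ [BT, Theorem 1.4]. Their 108-page memoir contains the only previous proof known to me. For equivariance index $m\ge3$ the solitons are asymptotically stable in $\dot H^1$ [GKT2, GNT], and the case $m=2$ is treated in [BPT]. For $m=1$, data close to $Q$ in $\dot H^1$ can blow up [MRR, Pe, JXYZ].

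The proof given here is new, as are Theorem 1(c) and the resulting improvement in Theorem 2.

The argument in [BT] propagates the negative-order norm $LX$ for a gauged derivative $\psi$ of the map, under a time-dependent operator $\tilde H_{\lambda(t)}$. It needs time-dependent Fourier transforms and transference operators, $U^2$, $V^2$ and $X^{s,b}$ spaces, a quadrilinear nonresonance analysis, and an elliptic theory that recovers $u$ from $\psi\in LX$. Two observations remove all of these.

1. **The low frequencies can be estimated on the map itself.** We use the equation for $\psi$ only in $L^2$. In a stereographic coordinate $z$ the cubic term is $O(|z|(Dz)^2)$. The $L^4$ bound on $\psi$ makes $(Dz)^2$ a small $L^2_{t,x}$ potential.

2. **An explicit integrating factor freezes the linear operator.** If $1+a=e^{i\alpha}/\lambda$ is the modulation parameter, we obtain
$$(i\partial_t-H)\phi=F+L^*G+i\dot a\log|1+a|\,\chi .$$
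Here $F$ is at least quadratic in dispersive quantities, $L^*G$ is orthogonal to the resonance $h$, and $\chi$ is a fixed bump function. The last term is handled by integration by parts in $t$.

Several ideas are borrowed. The gauge is that of [CSU], applied as in [GKT1]. The compactly supported orthogonality condition is as in [GNT], and the use of resolvent bounds for local decay is Kato's [Ka]. From [BT] come the use of $\tilde H$, the dyadically weighted $L^4$ estimate, a Besov-type space for the modulation parameter, and the shape of the unstable data. No result of [BT] is used.

### 1.3. Results that we quote

Besides textbook facts, we use the following.

**Local theory** [GKT2, Theorem 1.4]. There are $\delta,\sigma>0$ with the following property. Let $u_0$ be 1-equivariant, with profile joining $-\mathbf k$ to $\mathbf k$ and $E(u_0)\le4\pi+\delta^2$. Let $Q_{\alpha,\lambda}$ be the $\dot H^1$-closest soliton. Then (1.1) has a unique weak solution in this class that is continuous in $\dot H^1$ on $[0,\sigma\lambda^{-2}]$. It conserves energy, and it is continuous in $\dot H^2$ if $u_0\in\dot H^2$.

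As in [BT], rough solutions are constructed below as the unique limits of $H^2$ solutions. Uniqueness among all weak solutions in $C(\mathbb R;X)$ is the uniqueness clause just quoted. Shimizu [Sh] supplements the proof in [GKT2], and establishes that clause only for $\dot H^2$ solutions. A reader relying on [Sh] alone should read "unique" as "unique limit of $H^2$ solutions", both here and in [BT].

**Eigenfunction expansion** [KST, §5]. For $\xi>0$ let $e_\xi$ be the real solution of $He_\xi=\xi^2e_\xi$ that is regular at $0$, normalized so that $r^{1/2}e_\xi$ has amplitude $\sqrt{2/\pi}$ at infinity. Then $\hat f(\xi)=\int e_\xi f\,r\,dr$ defines a unitary map onto $L^2(\mathbb R_+,d\xi)$ that diagonalizes $H$.

**Strichartz estimate** [St]. $\|e^{it\partial_x^2}f\|_{L^6(\mathbb R\times\mathbb R)}\lesssim\|f\|_{L^2(\mathbb R)}$.

**Christ–Kiselev lemma** [CK]. Suppose $F\mapsto\int\mathcal K(t,s)F(s)\,ds$ is bounded from $L^p_tB_1$ to $L^q_tB_2$, with $B_1,B_2$ Banach spaces and $p<q$. Then so is the operator restricted to $s<t$, with comparable norm.

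**Notation.** Fix a real $\chi\in C_c^\infty(1,2)$ with $\langle h,\chi\rangle=1$, and put
$$\omega=\langle r\rangle^{-3/4},\qquad K=(1+\tilde H)^{-1},\qquad\Omega_j=[2^j,2^{j+1}).$$
We write $\|\cdot\|_p$ for norms in one variable, $\|\cdot\|_{L^p}$ for space-time norms, and $\|\cdot\|_{L^p_j}$ for space-time norms restricted to $r\in\Omega_j$. The Duhamel operator is $\mathcal DF=-i\int_0^te^{-i(t-s)H}F(s)\,ds$, and $\tilde{\mathcal D}$ is its analogue for $\tilde H$.

## 2. Spectral estimates

By Hardy's inequalities, the maps $g\mapsto r^{-2}\int_0^rg\,s\,ds$ and $g\mapsto\int_r^\infty g\,ds/s$ are bounded on $L^2$ and on $L^4$.

**Lemma 2.1.** *If $\|\cdot\|_B$ is $\|\cdot\|_2$, $\|\cdot\|_4$ or $\|\omega\,\cdot\|_2$, then $\|Df\|_B\lesssim\|Lf\|_B+|\langle f,\chi\rangle|$.*

*Proof.* Write $f=ch+h\int_1^rh^{-1}Lf\,ds$. Pairing with $\chi$ bounds $c$, and $h/r\in B$. The integral term divided by $r$ is $O(r^{-2}\int_1^r|Lf|\,s\,ds)$ for $r\ge1$ and $O(\int_r^1|Lf|\,ds/s)$ for $r\le1$. Apply Hardy's inequalities, noting that $\omega$ decreases. Finally, $|f_r|\le|Lf|+|f|/r$. ∎

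In particular $L$ is closed on $H^1_e$. Neither $L$ nor $L^*$ has an $L^2$ kernel, so $LH^{-1/2}$ is unitary. Hence the functions $\tilde e_\xi=\xi^{-1}Le_\xi$, which have the same amplitude as $e_\xi$, diagonalize $\tilde H$.

**Lemma 2.2.** *We have $e_\xi=\kappa(\xi)h+e^\flat_\xi$ with $|\kappa(\xi)|\lesssim1_{\xi\le1}\,\xi^{-1/2}\langle\log\xi\rangle^{-1}$. Both $b_\xi=e^\flat_\xi$ and $b_\xi=\tilde e_\xi$ have the form*
$$b_\xi(r)=1_{r\xi\ge1}\,r^{-1/2}\operatorname{Re}\big(C(\xi)e^{ir\xi}\big)+O\big(\xi^{1/2}\langle r\xi\rangle^{-1}\big),\qquad|C(\xi)|\lesssim1.\tag{2.1}$$

*Proof.* Let $\Lambda=\log(1+r^2)$ and $\rho=c/\xi$, with $c$ a small constant.

The functions $r^{1/2}e_\xi$ and $r^{1/2}\tilde e_\xi$ solve equations of the form $-g''+O(r^{-2})g=\xi^2g$. Volterra iteration from infinity gives a Jost solution $e^{ir\xi}(1+O(1/r\xi))$, uniformly for $r\ge\rho$. So $e_\xi$ and $\tilde e_\xi$ have the form (2.1) for $r\ge\rho$.

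For $r\le\rho$, integrate $Le_\xi=\xi\tilde e_\xi$ and $L^*\tilde e_\xi=\xi e_\xi$ from $0$. With a constant $\beta=\beta(\xi)$, which we may take positive, this gives
$$e_\xi=\beta h+\xi J\tilde e_\xi,\quad\tilde e_\xi=\xi\tilde Je_\xi,\qquad Jf=h\int_0^r\frac fh\,ds,\quad\tilde Jf=-\frac1{rh}\int_0^rhf\,s\,ds .$$
We have $-\tilde Jh=\frac12\big((1+r^{-2})\Lambda-1\big)\approx\Lambda$. Since $\Lambda/h$ and $rh$ increase, $J\Lambda\le r\Lambda$ and $|\tilde J(r\Lambda)|\le r^2\Lambda$. For small $c$, iteration therefore yields
$$-\tilde e_\xi\approx\beta\xi\Lambda,\qquad|e_\xi-\beta h|\lesssim\beta\xi\Lambda\qquad(r\le\rho).\tag{2.2}$$
As $|\tilde e_\xi(\rho)|\lesssim\xi^{1/2}$, we get $\beta\lesssim\xi^{-1/2}/\Lambda(\rho)$. So both quantities in (2.2) are $O(\xi^{1/2})$.

Take $\kappa=\beta1_{\xi\le1}$. If $\xi>1$ and $r\le\rho$, then $\beta h\lesssim\xi^{3/2}r\lesssim\xi^{1/2}$. If $r\ge\rho$, then $\kappa h\lesssim\xi^{1/2}(r\xi)^{-1}$. Both fit in the error term of (2.1). ∎

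Accordingly we split functions into a multiple of the resonance and a regular part:
$$f=\ell(f)h+f^\flat,\qquad\ell(f)=\int\kappa\hat f\,d\xi,\qquad f^\flat=\int e^\flat_\xi\hat f\,d\xi .$$
Lemma 2.2, together with $\hat\chi=\xi^{-2}\widehat{H\chi}$ for large $\xi$, gives
$$|\ell(f)|\lesssim\|f\|_{X_0},\qquad|\hat\chi(\xi)|\lesssim\xi^{-1/2}\sigma_k\ \text{ for }\xi\approx2^k,\qquad\sigma_k:=\langle k\rangle^{-1}\langle2^k\rangle^{-1}.\tag{2.3}$$

**Lemma 2.3.** *Let $v(t,r)=\int e^{-it\xi^2}b_\xi(r)g(\xi)\,d\xi$, with $b_\xi$ as in (2.1). Then*
$$\|\langle r\rangle^{-2}v\|_{L^2}\lesssim\|g\|_2,\qquad\|\omega v\|_{L^2}\lesssim\|\xi^{-1/2}g\|_2.\tag{2.4}$$
*If $g$ is supported in $[2^k,2^{k+1}]$, then*
$$\|v\|_{L^4_j}+2^{-k/2}\sup_t\|1_{\Omega_j}v(t)\|_4\lesssim2^{-|j+k|/8}\|g\|_2.\tag{2.5}$$

*Proof.* Plancherel's theorem in $t$ gives $\|v(\cdot,r)\|_2^2=\pi\int\xi^{-1}|b_\xi(r)g|^2d\xi$. Since $|b_\xi|\lesssim\min(\xi^{1/2},r^{-1/2})$, this proves (2.4).

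For (2.5) let $\|g\|_2=1$. Bernstein's inequality in $t$ gives
$$\|v(\cdot,r)\|_\infty\lesssim2^{k/2}\|v(\cdot,r)\|_4\lesssim2^k\|v(\cdot,r)\|_2 .$$
So it suffices to bound $\|v\|_{L^4_j}$, and the error term in (2.1) contributes $O(2^{(j+k)/2}\langle2^{j+k}\rangle^{-1})$.

The main term of (2.1) matters only when $j+k\ge0$. It then contributes $r^{-1/2}v_0$, where $v_0$ is a free one-dimensional wave. With respect to $dt\,dr$ we have $\|v_0\|_{L^2_j}\lesssim2^{(j-k)/2}$ and $\|v_0\|_{L^6}\lesssim1$, hence $\|v_0\|_{L^4_j}\lesssim2^{(j-k)/8}$. Restoring the factor $r^{-1/2}$ and the measure $r\,dr$ multiplies this by $2^{-j/4}$. ∎

By (2.3) and (2.5), $\|P_kf\|_4\lesssim(\langle k\rangle^{-1}+2^{k/2})\|P_kf\|_2$ and $|\langle f,\chi\rangle|\lesssim\|f\|_{X_0}$. With Lemma 2.1 and the Cauchy–Schwarz inequality, this gives
$$H^1_e\subset X\subset\dot H^1_e\cap L^4.\tag{2.6}$$

**Lemma 2.4.** *For $\operatorname{Im}\zeta>0$ and $r\le s$, the kernel of $(\tilde H-\zeta)^{-1}$ satisfies*
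$$|\mathcal G_\zeta(r,s)|\lesssim\min\big\{1+\Lambda(r),\ (|\zeta|rs)^{-1/3}\big\}.$$

*Proof.* For fixed $r,s$, the function $\mathcal G_\zeta=\int\tilde e_\xi(r)\tilde e_\xi(s)(\xi^2-\zeta)^{-1}d\xi$ is the Cauchy integral of an $L^3$ density in the variable $\xi^2$. It is therefore the Poisson integral of its boundary values. The Poisson integral of $|\tau|^{-1/3}$ is $O(|\zeta|^{-1/3})$. So it suffices to prove, for $\zeta=\pm\xi^2+i0$, that
$$|\mathcal G_\zeta|\lesssim\begin{cases}\langle r\xi\rangle^{-1/2}\langle s\xi\rangle^{-1/2},&s\ge\rho,\\ 1+\min\{\Lambda(r),\log(\rho/s)\},&s\le\rho.\end{cases}\tag{2.7}$$

For $\zeta=\xi^2+i0$, the kernel is $\tilde e_\xi(r)$ times the outgoing solution $s^{-1/2}e^{is\xi}(1+O(1/s\xi))$, divided by a Wronskian of size $\xi$. This gives the first case. In the second case, reduction of order and (2.2) give
$$|\mathcal G_\zeta(r,s)|=\Big|\tilde e_\xi(r)\tilde e_\xi(s)\Big(\frac{\mathcal G_\zeta(\rho,\rho)}{\tilde e_\xi(\rho)^2}+\int_s^\rho\frac{dx}{x\,\tilde e_\xi(x)^2}\Big)\Big|\lesssim1+\Lambda(r)\Lambda(s)\int_s^\rho\frac{dx}{x\Lambda(x)^2}.$$
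The last integral is at most $\Lambda(s)^{-2}\log(\rho/s)$, and it is also $O(\Lambda(s)^{-1}+\Lambda(s)^{-2})$. This gives (2.7).

For $\zeta=-\xi^2$ the kernel is nonnegative, and the maximum principle gives two upper bounds. Since the potential of $\tilde H$ is positive, the kernel is at most the free kernel $I_0(r\xi)K_0(s\xi)$. It is also at most the zero-energy kernel $-\tilde Jh(r)/(sh(s))\lesssim1+\Lambda(r)$. The standard bounds on the Bessel functions $I_0,K_0$ now give (2.7). ∎

The last comparison dominates $K$ by $(1-\Delta)^{-1}$, so $\omega K\omega^{-1}$ is bounded on $L^2$.

Let $\mathcal LG(\zeta)=\int_0^\infty e^{it\zeta}G\,dt$, so that $\mathcal L\tilde{\mathcal D}G=-(\tilde H-\zeta)^{-1}\mathcal LG$. Taking Hilbert–Schmidt norms in Lemma 2.4 and using Plancherel's theorem, we get
$$\|\omega\,\mathcal L\tilde{\mathcal D}G(\zeta)\|_2\lesssim|\zeta|^{-1/3}\|\omega^{-1}\mathcal LG(\zeta)\|_2,\tag{2.8}$$
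$$\|\langle r\rangle^{-2}\tilde{\mathcal D}G\|_{L^2}\lesssim\|\langle r\rangle^2G\|_{L^2},\tag{2.9}$$
$$\|\omega(1-K)\tilde{\mathcal D}G\|_{L^2}\lesssim\|\omega^{-1}G\|_{L^2}.\tag{2.10}$$
For (2.10) we used $(1-K)(\tilde H-\zeta)^{-1}=(1+\zeta)^{-1}\big(\zeta(\tilde H-\zeta)^{-1}+K\big)$ when $|1+\zeta|\ge\frac12$, and the spectral theorem otherwise.

**Proposition 2.5.** *If $\psi=e^{-it\tilde H}\psi_0+\tilde{\mathcal D}(F+G)$, then*
$$\|\psi\|_{L^\infty L^2}+\|\psi\|_{L^4}+\|\omega(1-K)\psi\|_{L^2}\lesssim\|\psi_0\|_2+\|F\|_{L^{4/3}}+\|\langle r\rangle^2G\|_{L^2}.$$

*Proof.* For free waves, use (2.4) and sum (2.5) by Young's inequality. The bound from $G$ to the third norm follows from (2.10). All the other bounds follow from those for free waves, by duality and the Christ–Kiselev lemma. ∎

## 3. The linear equation with a resonance

Let $I=(0,T)$ with $T\le\infty$. For functions of $t>0$ put $[f]_j=2^j\|f\|_2+2^{-j}\|\dot f\|_2$, so that $\|f\|_\infty\le[f]_j$. Define
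$$\|f\|_{Z(I)}=\inf\Big\{|f_*(0)|+\|\dot f_*\|_{L^1(I)}+\sum_{j\le0}[f_j]_j\Big\}.$$
The infimum is over all decompositions $f=f_*+\sum_{j\le0}f_j$ on $I$ with $f_j\in H^1_0(0,\infty)$. This norm controls $\sup_I|f|$.

**Lemma 3.1.**

(a) *Let $j\le0$. Suppose that on $(0,\infty)$ we have $\|f\|_2\le2^{-j}$ and $\dot f=g_1+g_{4/3}+g_2$, with $\|g_p\|_p\le4^{j(1-1/p)}$. Then $\|f\|_Z\lesssim1$.*

(b) *If $f\in H^1(\mathbb R)$, then $\|f\|_Z\lesssim\|f\|_{\dot H^{1/3}}+\|\dot f\|_2$.*

(c) *If $\|a\|_Z\ll1$, then $\big\|\int_0^t\dot a\log|1+a|\,ds\big\|_Z\lesssim\|a\|_Z^2$.*

(d) *Suppose $f^n(0)=f(0)=0$, $\|f^n\|_{Z(0,n)}<1$, and $\dot f^n\rightharpoonup\dot f$ in $L^2(0,\infty)$. Then $\|f\|_{Z(0,\infty)}\le1$.*

*Proof.* (a) We split $f=f_*+f_j$. By rescaling time it suffices to do this for $j=0$. Since $L^{4/3}\subset L^1+L^2$, we may take $g_{4/3}=0$. Averaging over $(0,1)$ gives $|f(0)|\lesssim1$. Solve $\dot f_*+f_*=g_1$ with $f_*(0)=f(0)$. Then $f_*$ is bounded in $W^{1,1}\subset L^2$. The remainder $f-f_*$ has derivative $g_2+f_*$, so it is bounded in $H^1_0$.

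(b) Let $f_j$ be the part of $f$ with frequencies $|\tau|\approx4^j$ for $j<0$, and $|\tau|\gtrsim1$ for $j=0$. Then $[f_j]_j\lesssim2^{j/3}\|f\|_{\dot H^{1/3}}$ for $j<0$, and $[f_0]_0\lesssim\|\dot f\|_2$. Apply (a).

(c) Let $M=\|a\|_Z$ and $n(a)=\log|1+a|$. Take a nearly optimal decomposition of $a$, with $a_*$ constant after time $T$. Put $c_j=[a_j]_j$ and $a_{\le j}=a_*+\sum_{i\le j}a_i$. Then
$$n(a)\dot a=n(a)\dot a_*+\sum_j\Big(\big(n(a)-n(a_{\le j})\big)\dot a_j-a_j\,\partial_tn(a_{\le j})+\partial_t\big(n(a_{\le j})a_j\big)\Big).$$
The term $n(a)\dot a_*$ is $O(M^2)$ in $L^1(I)$. The first two terms in the sum have $L^1(I)$ norm
$$\lesssim c_j\Big(\|\dot a_*\|_1+\sum_i2^{-|i-j|}c_i\Big)\lesssim Mc_j .$$
The function $n(a_{\le j})a_j$ satisfies the hypothesis of (a) with an extra factor $O(Mc_j)$. Sum over $j$.

(d) Choose decompositions of the $f^n$, and pass to a subsequence along which every $f^n_j$ converges weakly in $H^1_0$. Since $\|\dot f_j^n\|_2\le2^j$, the sums $\sum_j\dot f^n_j$ converge weakly in $L^2$. Hence $\dot f_*^n$ converges weakly on bounded intervals. Now use lower semicontinuity. ∎

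Define space-time norms on $I$ by
$$\|v\|_S=\sum_j\langle j\rangle^{-1}\|v\|_{L^4_j},\qquad\|F\|_N=\|hF\|_{L^1}+\sum_j\langle j\rangle^{-1}\|F\|_{L^{4/3}_j}.$$
Hölder's inequality gives $\|v\|_S\lesssim\|v\|_{L^4}$.

**Proposition 3.2.** *Let $\phi=e^{-itH}\phi_0+\mathcal D(F+L^*G+\dot A\chi)$ on $I$, where $\phi_0\in X$, $F\in L^2$ and $A=A(t)$. Then*
$$\begin{aligned}&\|\phi\|_{L^\infty X_0}+\|\phi^\flat\|_S+\|\omega KL\phi\|_{L^2}+\|\langle\phi,\chi\rangle\|_Z\\&\qquad\lesssim\|\phi_0\|_{X_0}+\|F\|_N+\|\omega^{-1}G\|_{L^2}+\|\omega^{-1}L^*G\|_{L^2}+\|A\|_Z .\end{aligned}$$
*If $T=\infty$ and the right side is finite, then $\langle\phi(t),\chi\rangle\to0$ as $t\to\infty$.*

*Proof.* Put $\|v\|_{Y_k}=\|v\|_{L^\infty L^2}+\sup_j2^{|j+k|/8}\|v^\flat\|_{L^4_j}$. The first two norms on the left are $\lesssim\sum_k\langle k\rangle^{-1}\|P_k\phi\|_{Y_k}$. By (2.3)–(2.5) and Plancherel's theorem, a free wave $v=e^{-itH}P_kf$ with $\|f\|_2=1$ satisfies
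$$\|v\|_{Y_k}\lesssim1,\qquad\|\omega KLv\|_{L^2}\lesssim2^{-|k|/2},\qquad2^k\|\langle v,\chi\rangle\|_2+2^{-k}\|\langle Hv,\chi\rangle\|_2\lesssim\sigma_k.\tag{3.1}$$
Write $A=A_*+\sum A_j$, and extend $F$, $G$ and $\dot A_*$ by zero after time $T$. By linearity there are three cases.

*Case 1: the contribution of $\phi_0$, $F$ and $\dot A_*\chi$.* Split
$$\hat F(\xi)=\kappa(\xi)\langle F,h\rangle+\sum_j\langle1_{\Omega_j}F,e^\flat_\xi\rangle .$$
After projection by $P_k$, the first term and $\dot A_*\chi$ lie in $L^1L^2$, so Minkowski's inequality applies to them. For each remaining term use the dual of (2.5) and the Christ–Kiselev lemma. It follows that $P_k\phi$ satisfies (3.1) with the right sides multiplied by
$$\mu_k=\|P_k\phi_0\|_2+\langle k\rangle^{-1}\big(\|hF\|_{L^1}+\|\dot A_*\|_1\big)+\sum_j2^{-|j+k|/8}\|F\|_{L^{4/3}_j}.$$
Since $\sum_k\langle k\rangle^{-1}\mu_k\lesssim\|\phi_0\|_{X_0}+\|F\|_N+\|\dot A_*\|_1$, this bounds the first three norms.

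For the fourth, let $f_k=\langle P_k\phi,\chi\rangle$. Then
$$i\dot f_k=\langle HP_k\phi,\chi\rangle+\langle F+\dot A_*\chi,P_k\chi\rangle .$$
Use the same splitting of $F$, the bound $\|P_k\chi\|_2\lesssim\sigma_k$, and the fixed-time part of (2.5). The last term becomes $g_1+g_{4/3}$, with $\|g_1\|_1\lesssim\sigma_k\mu_k$ and $\|g_{4/3}\|_{4/3}\lesssim2^{k/2}\sigma_k\mu_k$. Lemma 3.1(a) with $j=\min(k,0)$ gives $\|f_k\|_Z\lesssim\langle k\rangle^{-1}\mu_k$.

*Case 2: $\phi=\mathcal DL^*G$.* By density we may assume that $G$ has compact support in time. By (2.4), the free wave $v$ satisfies $\|\omega Lv\|_{L^2}\lesssim2^{k/2}$, and also $\|\omega v\|_{L^2}\lesssim2^{-k/2}$ if $k\ge0$. Duality and the Christ–Kiselev lemma give
$$\|P_k\phi\|_{Y_k}\lesssim2^{-|k|/2}\big(\|\omega^{-1}G\|_{L^2}+\|\omega^{-1}L^*G\|_{L^2}\big).$$
Next, $KL\phi=(1-K)\tilde{\mathcal D}G$ is controlled by (2.10).

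Finally let $f=\langle\phi,\chi\rangle=\langle\tilde{\mathcal D}G,L\chi\rangle$, extended by zero to $t<0$. By (2.8), $f\in L^2$ and $\|f\|_{\dot H^{1/3}}\lesssim\|\omega^{-1}G\|_{L^2}$. Also
$$i\dot f=\langle G,L\chi\rangle+\langle(1-K)\tilde{\mathcal D}G,(1+\tilde H)L\chi\rangle$$
is bounded in $L^2$ by (2.10). Apply Lemma 3.1(b).

*Case 3: $\phi=\mathcal D(\dot A_j\chi)$, with $j\le0$ and $[A_j]_j=1$.* Integration by parts gives
$$i\phi=A_j\chi+\mathcal D(A_jH\chi).\tag{3.2}$$
For $k\ge j$, the dual of the last bound in (3.1) and the Christ–Kiselev lemma give $\|P_k\phi\|_{Y_k}\lesssim2^{-k}\sigma_k\|\dot A_j\|_2\le\sigma_k$. For $k<j$, apply the same argument to the second term of (3.2), and the fixed-time part of (2.5) to the first. This gives
$$\|P_k\phi\|_{Y_k}\lesssim\sigma_k\big(\|A_j\|_\infty+2^{k/2}\|A_j\|_4+2^k\|A_j\|_2\big)\lesssim\sigma_k .$$
These bounds are summable against $\langle k\rangle^{-1}$.

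Next, $L\phi=\tilde{\mathcal D}(\dot A_jL\chi)$. By (2.8), $\|\omega L\phi\|_{L^2}\lesssim\|A_j\|_2^{1/3}\|\dot A_j\|_2^{2/3}\le1$. By (2.10), $\|\omega(1-K)L\phi\|_{L^2}\lesssim1$. This bounds the third norm.

Finally, (3.2) gives
$$i\langle\phi,\chi\rangle=\|\chi\|_2^2A_j+\langle\tilde{\mathcal D}(A_jL\chi),L\chi\rangle .$$
As an operator on $A_j$, the right side is bounded on $L^2$ by (2.9), and it commutes with $\partial_t$ on $H^1_0$. Hence $[\langle\phi,\chi\rangle]_j\lesssim1$.

In all three cases $\langle\phi,\chi\rangle$ is a uniform limit of $L^2$ functions with derivative in $L^1+L^2$. Such functions tend to zero, which proves the last claim. ∎

## 4. The nonlinear equations

### 4.1. A stereographic coordinate

Let $\mathbf v=(h_3,0,-2h)$ and $\mathbf j=(0,1,0)$. We use the stereographic coordinate $y$ centred at $U^0(r)$:
$$y=\frac{(U-U^0)\cdot(\mathbf v+i\mathbf j)}{2+(U-U^0)\cdot U^0},\qquad U-U^0=\frac{2(\operatorname{Re}y\,\mathbf v+\operatorname{Im}y\,\mathbf j-|y|^2U^0)}{1+|y|^2}.\tag{4.1}$$
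In particular,
$$U_3-h_3=-\frac{4h\operatorname{Re}y+2h_3|y|^2}{1+|y|^2}.\tag{4.2}$$

In the variable $\log r$, the space $\dot H^1_e$ is $H^1(\mathbb R)$. So it is a Banach algebra contained in $L^\infty$. By (2.6), the product of two elements of $X$ lies in $H^1_e\subset X$. So does the product of an element of $X$ with $h$ or $h_3-1$. Expanding (4.1) in power series shows that the correspondence $U-U^0\leftrightarrow y$ is bi-Lipschitz near $0$, both in $\dot H^1_e$ and in $X$. We may therefore work with $y$.

In terms of the usual coordinate $w=(U_1+iU_2)/(1+U_3)$, we have $y=(rw-1)/(r+w)$. The soliton $Q_{\alpha,\lambda}$ is $w=p/r$, where $p=1+a=e^{i\alpha}/\lambda$. Its $y$-coordinate is
$$y_a=\frac{ar}{r^2+p}=ah-\frac{a^2h}{r^2+p}.$$

Call a solution *regular* if $u-Q\in C_tH^2\cap C^1_tL^2$. In this section $u$ is regular and $\sup_t\|y\|_{\dot H^1_e}\le M\ll1$. Then $y\in C_tH^1_e\cap C^1_tL^2$ and $y_r,\,y/r\in C_tL^4$. The equations below hold as distributions on $r>0$. They imply the corresponding Duhamel formulas, because $C_c^\infty(0,\infty)$ is a core for both $H$ and $\tilde H$.

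### 4.2. The equations for $y$ and $\psi$

Let $\nabla$ denote the covariant derivative. Put $\mathbf n=\mathbf k-U_3U$ and $\Psi=U_r-\mathbf n/r$. Completing the square gives $E(u)=4\pi+\pi\|\Psi\|_2^2$. Since $\nabla\mathbf n=-U_3\,dU$, equation (1.1) gives
$$U_t=U\times\Big(\nabla_r+\frac{1-U_3}r\Big)\Psi,\qquad\nabla_t\Psi=\Big(\nabla_r+\frac{U_3}r\Big)U_t.\tag{4.3}$$

In stereographic coordinates, $U\times$ is multiplication by $i$. The vector $\Psi$ is $w_r+w/r$ in the coordinate $w$. In the coordinate $y$ it is therefore
$$q=Ly-\frac{2h}ry^2 .$$
The frame $(\mathbf v,\mathbf j,U^0)$ rotates about $\mathbf j$ with angular velocity $-2h/r$, and $U\cdot\mathbf j=2\operatorname{Im}y/(1+|y|^2)$. Hence, in the coordinate $y$,
$$\nabla_r=\partial_r-\frac{2\bar yy_r+4ir^{-1}h\operatorname{Im}y}{1+|y|^2}=\partial_r-\frac{2\bar yq}{1+|y|^2}-\frac{U_3-h_3+4hy}r .$$
The second equality uses (4.2). The first equation in (4.3) now reads
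$$iy_t=L^*q+\Gamma q,\qquad\Gamma=\frac{2(U_3-h_3)+4hy}r+\frac{2\bar yq}{1+|y|^2}.\tag{4.4}$$

In the orthonormal frame that is parallel in $r$ and normalized at infinity, $\Psi$ has coordinate
$$\psi=\frac{2e^{i\theta}q}{1+|y|^2},\qquad\theta=\int_r^\infty\frac{2\operatorname{Im}(\bar yy_s)+4s^{-1}h\operatorname{Im}y}{1+|y|^2}\,ds.\tag{4.5}$$
The map $y\mapsto\theta$ is Lipschitz from the unit ball of $\dot H^1_e$ to $L^\infty$.

In this frame $\nabla_r=\partial_r$ and $\nabla_t=\partial_t+i\mathcal A$. The curvature identity gives $\mathcal A=\int_r^\infty U\cdot(U_s\times U_t)\,ds$. There is no constant of integration: this is clear for compactly supported $y$, and follows in general by approximation in $C_tH^1_e\cap C_t^1L^2$. From (4.3) and $\partial_rU_3=\Psi_3+(1-U_3^2)/r$ we obtain
$$U\cdot(U_r\times U_t)=\Big(\partial_r+\frac2r\Big)\Big(\frac{|\psi|^2}2+\frac{\Psi_3}r\Big),$$
$$\Big(\partial_r+\frac{U_3}r\Big)\Big(\partial_r+\frac{1-U_3}r\Big)=\Delta-\frac{2(1-U_3)}{r^2}-\frac{\Psi_3}r .$$
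Substituting these into the second equation of (4.3) gives
$$(i\partial_t-\tilde H)\psi=W\psi,\qquad W=-\frac{2(U_3-h_3)}{r^2}-\frac{|\psi|^2}2+\int_r^\infty\Big(|\psi|^2+\frac{2\Psi_3}s\Big)\frac{ds}s.\tag{4.6}$$

### 4.3. Modulation and the integrating factor

Let $U^a$ and $\Gamma_a$ be the values of $U$ and $\Gamma$ at $y=y_a$, where $q=0$. Define
$$V=\frac{2(U^a_3-h_3)}r=\frac{4r}{r^2+|p|^2}-\frac{4r}{r^2+1},\qquad m=\Big(\frac{r^2+p}{r^2+|p|^2}\Big)^2 .$$
Then $\Gamma_a=V+4hy_a/r=-m_r/m$. So $m$ is an integrating factor:
$$m(L^*+\Gamma_a)=L^*m .$$
Set
$$z=m(y-y_a),\qquad\phi=z+ah,$$
and choose $a$ so that $\langle z,\chi\rangle=0$, that is, $a=\langle\phi,\chi\rangle$. At $a=0$, $y=0$, the differential of $\langle z,\chi\rangle$ with respect to $a$ is $-1$. By the implicit function theorem, $a$ is a smooth function of $y|_{(1,2)}\in L^2$. Thus $a\in C^1_t$ and $|a|+\|z\|_{\dot H^1_e}\lesssim M$.

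**Lemma 4.1.** *For $B$ as in Lemma 2.1,*
$$\|\phi-y\|_{H^1_e}\lesssim M^2,\quad|\psi-2L\phi|\lesssim M\,Dz,\quad\|Dz\|_B\lesssim\|\psi\|_B,\quad|\dot a|\lesssim\|\omega Dz\|_2.\tag{4.7}$$
*Moreover $(i\partial_t-H)\phi=F+L^*G+\dot A\chi$, where $A=i\int_0^t\dot a\log|1+a|\,ds$ and*
$$|F|\lesssim(h+|z|)(Dz)^2+|\dot a|\,h\,Dz,\qquad|G|+|L^*G|\lesssim M\langle r\rangle^{-2}(Dz+|\dot a|).\tag{4.8}$$

*Proof.* The first bound follows from $\phi-y=(m-1)(y-y_a)+(ah-y_a)$, since $m-1$ and $rm_r$ are $O(|a|\langle r\rangle^{-2})$. Subtracting $Ly_a=2hy_a^2/r$ from the definition of $q$ gives
$$mq=Lz+Vz-\frac{2h}{rm}z^2.\tag{4.9}$$
We have $Lz=L\phi$ and $|V|\lesssim|a|r\langle r\rangle^{-4}$. So (4.5) gives the second bound, and Lemma 2.1 then gives the third.

Multiply (4.4) by $m$ and use (4.9). The result is
$$(i\partial_t-H)\phi=F+L^*(Vz)+i\dot a\,\eta,\tag{4.10}$$
where
$$F=m(\Gamma-\Gamma_a)q-L^*\Big(\frac{2h}{rm}z^2\Big)+i\frac{m_t}mz,\qquad\eta=h-m\,\partial_ay_a=h\Big(1-\frac{(r^2+1)^2}{(r^2+|p|^2)^2}\Big).$$
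Since $|y|\lesssim h+|z|$, (4.2) gives
$$|U_3-U_3^a|\lesssim(h+|z|)|z|.\tag{4.11}$$
Hence $|\Gamma-\Gamma_a|\lesssim(h+|z|)Dz$. Together with $|q|\lesssim Dz$ and $|m_t|\lesssim|\dot a|\langle r\rangle^{-2}$, this proves the bound on $F$. Pairing (4.10) with $\chi$ gives $|\dot a|\lesssim\|\omega Dz\|_2+M|\dot a|$, which proves the last bound in (4.7).

Finally, $|\eta|\lesssim|a|h\langle r\rangle^{-2}$ and
$$\langle\eta,h\rangle=\int_0^\infty\Big(\frac{r^3}{(r^2+1)^2}-\frac{r^3}{(r^2+|p|^2)^2}\Big)dr=\log|p| .$$
Thus $\eta-\chi\log|p|$ is orthogonal to $h$. It equals $L^*g$ with $g=\tilde J(\eta-\chi\log|p|)$, and the orthogonality gives $|g|\lesssim|a|\langle r\rangle^{-2}$. Take $G=Vz+i\dot a\,g$. ∎

## 5. Proof of the theorems

By the symmetry $y(t)\mapsto\bar y(-t)$, it suffices to consider $t\ge0$.

### 5.1. The global bound for regular solutions

Let $u$ be regular on $[0,T]$, with $\|y(0)\|_X\lesssim\gamma$. Taking all norms over $(0,T)$, put
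$$M(T)=\|y\|_{L^\infty X}+\|\psi\|_{L^4}+\|\omega\psi\|_{L^2}+\|\phi^\flat\|_S+\|a\|_Z .$$
This function is continuous, and $M(0+)\lesssim\gamma$. For the last two terms this follows from (2.6) and from the inequalities
$$\|a\|_{Z(0,T)}\le|a(0)|+\|\dot a\|_{L^1(0,T)},$$
$$\|a\|_{Z(0,T)}\le\|a\|_{Z(0,T')}\le\big(1+\sqrt{T'-T}\big)\|a\|_{Z(0,T)}+\|\dot a\|_{L^1(T,T')}.$$
We claim that $M\ll1$ implies
$$M\lesssim\gamma+M^2.\tag{5.1}$$
First note that (4.7) gives $\|Dz\|_{L^4}+\|\omega Dz\|_{L^2}+\|\dot a\|_2\lesssim M$.

*The equation for $\psi$.* We have $|\Psi_3|\le|\mathbf n||\psi|\lesssim(h+|z|)|\psi|$. With (4.11), this gives
$$\frac{|U_3-U_3^a|}{r^2}+|\psi|^2+\frac{|\Psi_3|}r\lesssim(\langle r\rangle^{-2}+Dz)\,Dz .$$
By Hardy's inequality, $\|W+V/r\|_{L^2}\lesssim M$. Also $|V/r|\lesssim M\langle r\rangle^{-4}$. Proposition 2.5 yields
$$\|\psi\|_{L^\infty L^2}+\|\psi\|_{L^4}+\|\omega(1-K)\psi\|_{L^2}\lesssim\gamma+M^2.\tag{5.2}$$

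*The equation for $\phi$.* Since $z=\phi^\flat+(\ell(\phi)-a)h$, (4.8) gives
$$|F|\lesssim\Xi\,Dz+(Dz)^2|\phi^\flat|,\qquad\Xi=h(Dz+|\dot a|).$$
Here $\sup_j\|\Xi\|_{L^2_j}+\|\omega^{-1}h\,\Xi\|_{L^2}\lesssim M$, and $\omega^{-1}h\lesssim2^{-|j|/4}$ on $\Omega_j$. Hölder's inequality gives
$$\sum_j\langle j\rangle^{-1}\|F\|_{L^{4/3}_j}\lesssim M\|Dz\|_S+\|Dz\|_{L^4}^2\|\phi^\flat\|_S\lesssim M^2,$$
$$\|hF\|_{L^1}\lesssim\|\omega Dz\|_{L^2}\big(M+\|Dz\|_{L^4}\|\phi^\flat\|_S\big)\lesssim M^2 .$$
Using also (4.8), the fact that $\langle r\rangle^{-5/4}\in L^2$, and Lemma 3.1(c), we obtain
$$\|F\|_N+\|F\|_{L^2}+\|\omega^{-1}G\|_{L^2}+\|\omega^{-1}L^*G\|_{L^2}+\|A\|_Z+\|\dot A\|_2\lesssim M^2.\tag{5.3}$$
Proposition 3.2 yields
$$\|\phi\|_{L^\infty X_0}+\|\phi^\flat\|_S+\|\omega KL\phi\|_{L^2}+\|a\|_Z\lesssim\gamma+M^2.\tag{5.4}$$

*Conclusion.* Write
$$\psi=(1-K)\psi+2KL\phi+K(\psi-2L\phi).$$
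By (5.2), (5.4), (4.7) and the boundedness of $\omega K\omega^{-1}$, we get $\|\omega\psi\|_{L^2}\lesssim\gamma+M^2$. Also (4.7) gives $\|y\|_X\lesssim\|\phi\|_{X_0}+\|\psi\|_2+M^2$. This proves (5.1).

By continuity, $M(T)\lesssim\gamma$ for as long as the solution exists. The closest soliton therefore has $\lambda\approx1$, and the local theory continues the solution for all time.

### 5.2. Lipschitz dependence

Let $y,y'$ be two such regular solutions, and let $\delta$ denote the difference of corresponding quantities. Work on $[t_0,t_0+c]$, with $c$ a small constant, and put
$$\|\cdot\|_*=\|\cdot\|_{L^\infty L^2}+\|\cdot\|_{L^4},\qquad\Theta=Dy+Dy',\qquad\nu=\|D\delta y\|_* .$$
Since $Dy\lesssim Dz+|a|\langle r\rangle^{-2}$, we have $\|\Theta\|_*\lesssim\gamma$. Also $|\delta y|+|\delta\theta|\lesssim\nu$. Formulas (4.2), (4.5) and $\Psi_3=2\operatorname{Re}(q\,\partial_yU_3)$ give
$$|\delta(\psi-2Ly)|\lesssim\gamma\,D\delta y+\nu\Theta,\tag{5.5}$$
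$$\frac{|\delta U_3|}{r^2}+\big|\delta|\psi|^2\big|+\frac{|\delta\Psi_3|}r\lesssim(\langle r\rangle^{-2}+\Theta)(D\delta y+\nu\Theta).$$
Hence $\|\delta\psi\|_*+\|\delta W\|_{L^2}\lesssim\nu$. Taking $y'=0$ shows that $\|W\|_{L^2}\lesssim\gamma$. The fixed-time version of (5.5) shows that $y\mapsto\psi$ is Lipschitz from a small ball of $\dot H^1_e$ to $L^2$. So Proposition 2.5 gives
$$\|\delta\psi\|_*\lesssim\|\delta y(t_0)\|_{\dot H^1_e}+\gamma\nu.\tag{5.6}$$

The maps $y\mapsto q$ and $y\mapsto\Gamma$ are also Lipschitz from that ball to $L^2$. Since $\dot H^1_e\subset L^\infty$, (4.4) implies
$$|\langle\delta y_t,f\rangle|\lesssim\nu\|f\|_{\dot H^1_e}\qquad(f\in H^1_e).\tag{5.7}$$
Take $f=\chi$, integrate in time, and use Lemma 2.1 with (5.5) and (5.6). This gives $\nu\lesssim\|\delta y(t_0)\|_{\dot H^1_e}+(\gamma+c)\nu$, and so $\nu\lesssim\|\delta y(t_0)\|_{\dot H^1_e}$.

Now take $f=\delta y(t)-\delta y(t_0)$ in (5.7) and integrate over $[t_0,t]$. This gives $\|f\|_2^2\lesssim\nu^2$. Therefore
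$$\|\delta y(t)-\delta y(t_0)\|_X\lesssim\|f\|_{H^1_e}\lesssim\|\delta y(t_0)\|_X .$$
Iterating in time proves Theorem 1(b) for regular solutions.

### 5.3. End of the proof of Theorem 1

The space $C_c^\infty(0,\infty)$ is dense in $H^1_e$, hence in $X$. Approximate $y(0)$ by data in this space. By §5.2, the corresponding regular solutions $y^n$ converge in $C([0,T];X)$ for every $T$, and the limit does not depend on the approximation. The limit solves $u_t=\operatorname{div}(u\times\nabla u)$, conserves energy, and satisfies (a) and (b). Uniqueness follows from the local theory, as explained in §1.3.

It remains to prove (c). By (5.3), along a subsequence the sources $F^n$, $G^n$, $L^*G^n$ and $\dot A^n$ converge weakly in $L^2$ over $t\in(0,\infty)$. By lower semicontinuity and Lemma 3.1(d), the limits have finite norms in (5.3) with $T=\infty$. Passing to the limit in Duhamel's formula, we see that Proposition 3.2 applies to $\phi$ with $T=\infty$. Hence
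$$a(t)=\langle\phi(t),\chi\rangle\to0\qquad\text{as }t\to\infty .$$
The bound $\|Dz\|_2\lesssim\|\psi\|_2$ also passes to the limit. Therefore
$$\|u(t)-Q\|_{\dot H^1}\lesssim\|Dz(t)\|_2+|a(t)|\lesssim(E(u)-4\pi)^{1/2}+|a(t)|,$$
which proves (c). ∎

### 5.4. Proof of Theorem 2

Let $a_0=e^{i\alpha}/\lambda-1$, so that $|a_0|\approx\gamma$. Let $\chi_0$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take
$$y(0)=\chi_0(\epsilon r)\,y_{a_0}.$$
Then $\|y(0)-y_{a_0}\|_{\dot H^1_e}\lesssim\epsilon\gamma$, and so $\|u(0)-Q_{\alpha,\lambda}\|_{\dot H^1}\lesssim\epsilon\gamma$. Since $\psi$ vanishes at $y_{a_0}$, we also have $E(u)-4\pi\lesssim\epsilon^2\gamma^2$.

It remains to check that $\|y(0)\|_X\lesssim\gamma$. As $\|y_{a_0}-a_0h\|_{H^1_e}\lesssim\gamma^2$, it suffices to show that $f=\chi_0(\epsilon r)h$ is bounded in $X$ uniformly in $\epsilon$. Let $\epsilon\approx2^{-n}$. Since $Lh=0$, we have $\|Lf\|_2\lesssim2^{-n}$, and so $\|P_kf\|_2\lesssim2^{-k-n}$. Lemma 2.2 also gives $|\hat f(\xi)|\lesssim n|\kappa(\xi)|+2^n\xi^{1/2}$. Using the first bound for $k\ge-n$ and the second for $k<-n$, we get
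$$\|f\|_{X_0}\lesssim\sum_{k\ge-n}2^{-k-n}+\sum_{k<-n}\Big(\frac n{k^2}+2^{k+n}\Big)\lesssim1 .$$
Theorem 1(c) now gives $\limsup_{t\to\pm\infty}\|u(t)-Q\|_{\dot H^1}\lesssim\epsilon\gamma$. ∎

## References

[BPT] I. Bejenaru, M. Pillai, D. Tataru, *Near soliton evolution for 2-equivariant Schrödinger maps in two space dimensions*, arXiv:2408.16973.

[BT] I. Bejenaru, D. Tataru, *Near soliton evolution for equivariant Schrödinger maps in two spatial dimensions*, Mem. Amer. Math. Soc. 228 (2014), no. 1069. Theorem numbers refer to arXiv:1009.1608.

[CK] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.

[CSU] N.-H. Chang, J. Shatah, K. Uhlenbeck, *Schrödinger maps*, Comm. Pure Appl. Math. 53 (2000), 590–602.

[GKT1] S. Gustafson, K. Kang, T.-P. Tsai, *Schrödinger flow near harmonic maps*, Comm. Pure Appl. Math. 60 (2007), 463–499.

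[GKT2] S. Gustafson, K. Kang, T.-P. Tsai, *Asymptotic stability of harmonic maps under the Schrödinger flow*, Duke Math. J. 145 (2008), 537–583.

[GNT] S. Gustafson, K. Nakanishi, T.-P. Tsai, *Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau–Lifshitz, and Schrödinger maps on $\mathbb R^2$*, Comm. Math. Phys. 300 (2010), 205–242.

[JXYZ] J. Jendrej, J. Xu, X. Yuan, L. Zhao, *Quantized slow blowup dynamics for the energy-critical Schrödinger map flow*, arXiv:2610.20313.

[Ka] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.

[KST] J. Krieger, W. Schlag, D. Tataru, *Renormalization and blow up for charge one equivariant critical wave maps*, Invent. Math. 171 (2008), 543–615.

[MRR] F. Merle, P. Raphaël, I. Rodnianski, *Blowup dynamics for smooth data equivariant solutions to the critical Schrödinger map problem*, Invent. Math. 193 (2013), 249–365.

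[Pe] G. Perelman, *Blow up dynamics for equivariant critical Schrödinger maps*, Comm. Math. Phys. 330 (2014), 69–105.

[Sh] I. Shimizu, *Remarks on local theory for Schrödinger maps near harmonic maps*, Kodai Math. J. 43 (2020); arXiv:1806.02365.

[St] R. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977), 705–714.
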